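\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\aut}{\mathfrak{aut}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
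\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[CR geometries with semisimple models]{On maximally symmetric finitely nondegenerate CR geometries with semisimple models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the maximally symmetric models of 2--nondegenerate CR geometries that have a semisimple CR automorphism group, in any codimension. Such a model bounds the symmetry dimension of every 2--nondegenerate CR geometry that shares its second--order Levi--Tanaka algebra at a single point, and only the model attains the bound. Contrary to an earlier claim, we show that maximally symmetric models with simple automorphism group exist in every order of nondegeneracy $\ell\geq3$. For $\ell\geq4$, their classification contains the classification of nonlinear locally homogeneous submanifolds of complex projective spaces.
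\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A real submanifold of a complex space is usually studied through a homogeneous model, which shares its lowest order invariants and has as many symmetries as these invariants permit. For Levi--nondegenerate hypersurfaces, the models are the hyperquadrics \cite{CM74}. In higher codimension they come from Tanaka's prolongation theory \cite{Ta70}, and the semisimple ones were classified by Medori and Nacinovich \cite{MN98}.

In the 2--nondegenerate case, the five--dimensional geometries were treated, among others, by Isaev and Zaitsev \cite{IZ13}. Hypersurfaces with one--dimensional Levi kernel were treated by Porter and Zelenko \cite{PZ21} and by Sykes and Zelenko \cite{SZ23}. Gregorovi\v c \cite[Theorem 1.2]{Gr21} characterized the maximally symmetric models with a \emph{simple} automorphism group in any codimension. His competing geometries have the same regular second--order Levi--Tanaka algebra at \emph{every} point. The invariants of these geometries were described in \cite{Gr20}. For semisimple groups, \cite{Gr21} states necessary conditions, outlines an algebraic bound and postpones the prolongation procedure. Finally, \cite[Theorem 3.3]{Gr21} asserts that no maximally symmetric model with a semisimple group is nondegenerate of order $\ell\geq3$.

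Homogeneous CR manifolds of higher order are known. Fels \cite{Fe07} found a 3--nondegenerate orbit in a complex flag manifold. Such orbits never have finite order greater than $3$ \cite{MMN}, and order $3$ occurs for the split form of $G_2$ \cite{MMM}. Hypersurfaces of any order, with nonsemisimple groups, are constructed in \cite{MM}. Symmetry bounds for 3--nondegenerate hypersurfaces of dimension seven are proved in \cite{KS}.

In this article, we extend the theorem of Gregorovi\v c to all semisimple groups, we impose the hypothesis on the competing geometry at one point only, and we determine the case of equality. We then disprove the assertion about $\ell\geq3$ for every such $\ell$.

\subsection{CR geometries of finite order and their models}

By a \emph{CR geometry} we mean a smooth manifold $M$ with a subbundle $\cH\subset\C TM$ such that $\cH\cap\bar\cH=0$ and $[\cH,\cH]\subset\cH$. We assume that the real part $T^{-1}M$ of $\cH\oplus\bar\cH$ is bracket generating. Following Freeman \cite{Fr77}, put
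$$\cK_0=\cH,\qquad \cK_{j+1}=\{W\in\cK_j:[W,\bar\cH]\subset\cK_j+\bar\cH\}.$$
We assume throughout that the $\cK_j$ and the members of the filtration generated by $T^{-1}M$ have constant ranks. The \emph{order} of $M$ is the least $\ell$ with $\cK_\ell=0$. We write $\aut(M,x)$ for the Lie algebra of germs at $x$ of infinitesimal CR automorphisms.

The real part $\cK$ of $\cK_1\oplus\bar\cK_1$ is the Levi kernel. It is integrable, and $T^{-1}M$ descends to the local leaf space $N$ of $\cK$. The symbol of the resulting filtered manifold at the point under $x$ is a graded Lie algebra $\fg_-$, the \emph{reduced symbol}. It is generated by $\fg_{-1}=T^{-1}_xM/\cK_x$, which contains no nonzero central element and carries a complex structure $I$. Let $\fk\subset\End(\fg_{-1})$ consist of the complex antilinear parts of the brackets with sections of $\cK$. The triple $(\fg_-,I,\fk)$ is the \emph{second--order Levi--Tanaka algebra} at $x$, cf.\ \cite{Gr21}. It may vary with $x$. We write
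$$V=\fg_{-1}\otimes\C=L\oplus\bar L,\qquad \fk_\C=\fk^+\oplus\fk^-.$$
Here $L$ is the $i$--eigenspace of $I$, it satisfies $[L,L]=0$, and $\fk^+\subset\Hom(\bar L,L)$, $\fk^-\subset\Hom(L,\bar L)$.

A locally homogeneous CR geometry is determined by its \emph{CR algebra} $(\fg,\fq)$, cf.\ \cite{Fe07}. Here $\fg$ is a transitive algebra of infinitesimal CR automorphisms, and $\fq\subset\fg_\C$ is the subalgebra of fields whose value at the base point lies in $\cH$.

\begin{defn}
A homogeneous CR geometry $G/H$ of order $\ell$, with $G$ acting almost effectively, is a \emph{maximally symmetric model} if $\dim\aut(M,x)\leq\dim\fg$ for each CR geometry $M$ of order at most $\ell$ that has the second--order Levi--Tanaka algebra of $G/H$ at every point.
\end{defn}

Such a model remains maximal if one also prescribes the higher order Levi forms or allows only homogeneous $M$.

By a \emph{graded semisimple} Lie algebra we mean a semisimple $\fg=\bigoplus\fg_j$ such that $\fg_{-1}$ generates $\fg_-$ and every simple ideal meets $\fg_{-2}$ nontrivially. We denote the grading element by $E$ and put $\fg^j=\bigoplus_{i\geq j}\fg_i$, $\fp=\fg^0$.

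\begin{defn}
An \emph{admissible pair} is a real graded semisimple Lie algebra $\fg$ with an element $I\in\fg_0$ that acts as a complex structure on $\fg_{-1}$ and as zero on $\fg_{-2}$. Put $J=-iI\in\fg_{0,\C}$. The \emph{standard model} of $(\fg,I)$ is the homogeneous CR geometry with CR algebra $(\fg,\fq)$, where
$$\fq=L\oplus\{A\in\fg_{0,\C}:[A,L]\subset L\}\oplus\fg^1_\C .$$
\end{defn}

The elements $E$ and $\frac12(E+J)$ define a bigrading as in \cite[Theorem 1.2]{Gr21}, and $\fq$ is the nonnegative part of the second grading. The standard model is $G/H$ with $H=G_{0,I}\ltimes\exp\fg^1$, where $G_{0,I}$ is the centralizer of $I$ in $G_0$. It has order at most $2$, and its $\fk$ consists of the antilinear elements of $\fg_0$.

\subsection{Summary of the results}

\begin{thm}\label{main}
Let $G$ be a semisimple Lie group and $G/H$ an almost effective homogeneous CR geometry of order at most $2$, with second--order Levi--Tanaka algebra $(\fg_-,I,\fk)$. The following are equivalent.
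\begin{enumerate}
\item $\dim\aut(M,x)\leq\dim\fg$ for all locally homogeneous $M$ of order at most $2$ with second--order Levi--Tanaka algebra $(\fg_-,I,\fk)$.
\item $G/H$ is locally the standard model of an admissible pair $(\fg,I)$.
\item If $M$ has order at most $2$ and its second--order Levi--Tanaka algebra at one point $x$ is isomorphic to $(\fg_-,I,\fk)$, then $\dim\aut(M,x)\leq\dim\fg$. Equality holds only if $M$ is equivalent to $G/H$ near $x$.
\end{enumerate}
In particular, each of them is equivalent to $G/H$ being a maximally symmetric model.
\end{thm}

Condition (3) requires neither regularity nor constancy of the second--order Levi--Tanaka algebra of $M$. The implication (1)$\Rightarrow$(2) is stated in \cite[Proposition 3.2]{Gr21}. We give an independent proof, which shows where the order is used. In Section \ref{class} we deduce that the models are products of simple ones. These include models with complex simple groups, which are absent from the tables of \cite{Gr21}. We also construct a canonical Cartan connection, unless $\fg_\C$ has a symplectic ideal with the contact grading.

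\begin{thm}\label{higher}
For every $\ell\geq3$ there is a maximally symmetric model $G/H$ of order exactly $\ell$ with $\fg_\C$ simple. For $\ell=3$ one can take a nine--dimensional hypersurface with $\fg=\fg_2(2)$, and for $\ell\geq4$ one can take $\fg=\mathfrak{su}(\ell-2,\ell-1)$.
\end{thm}

The models with $\ell\geq4$ come from rational normal curves by the following construction. A germ $C\subset\C P^n$ of a complex submanifold is \emph{locally homogeneous} if the projective vector fields tangent to $C$ are transitive on it.

\begin{thm}\label{wild}
Each nonlinear locally homogeneous germ $C\subset\C P^n$ determines a CR geometry $M_C=SU(n,n+1)/H_C$ of finite order $\ell\geq4$ with the following properties.
\begin{enumerate}
\item If $M$ has any finite order and the same reduced symbol as $M_C$ at one point $x$, then $\dim\aut(M,x)\leq\dim\mathfrak{su}(n,n+1)$.
\item If $M_C$ and $M_{C'}$ are locally equivalent, then $C$ and $C'$ are projectively equivalent.
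\item If $C$ is the rational normal curve, then $\ell=n+2$.
\end{enumerate}
\end{thm}

For instance, the plane curves $y=x^\lambda$ give a continuous family of inequivalent maximally symmetric models with the group $SU(2,3)$. So no discrete list can cover all orders. We do not classify the models of order $3$.

Our bounds come from degenerations and do not use a parallelism. Section \ref{osc} adapts to any codimension two ideas from the hypersurface case: the description of the Levi leaves as submanifolds of a Grassmannian \cite{SZ23}, and the weighted homogeneous models of Gregorovi\v c, Kol\'a\v r and Sykes \cite{GKS}. Bounds by the Tanaka prolongation at a single point go back to Kruglikov \cite{Kr11}. Theorem \ref{main} is proved in Section \ref{two}, and Theorems \ref{higher} and \ref{wild} in Section \ref{high}.

\section{The leaf space of the Levi kernel and osculating geometries}\label{osc}

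\subsection{Infinitesimal automorphisms}

Let $M$ have order at most $\ell$, and let $\cE_j\subset\C T^*M$ be the annihilator of $\cK_j+\bar\cH$. For sections $\eta$ of $\cE_j$, $W$ of $\bar\cH$ and $Y$ of $\cK_j+\bar\cH$, we have $(\cL_W\eta)(Y)=-\eta([W,Y])$. Hence $\cE_{j+1}$ is spanned by $\cE_j$ and the forms $\cL_W\eta$. An infinitesimal CR automorphism $X$ satisfies $[W,X]\in\bar\cH$. Therefore
\begin{equation}\label{der}
W_1\cdots W_m\big(\theta(X)\big)=(\cL_{W_1}\cdots\cL_{W_m}\theta)(X)
\end{equation}
for all sections $\theta$ of $\cE_0$ and $W_i$ of $\bar\cH$.

\begin{lem}\label{jets}
\begin{enumerate}
\item If all expressions \eqref{der} with $m\leq\ell$ vanish at $y$, then $X(y)=0$, and they vanish at $y$ for all $m$.
\item If the projection of $X$ to $N$ has zero Taylor series at the point under $x$, then $X=0$ near $x$.
\end{enumerate}
\end{lem}
\begin{proof}
The forms in \eqref{der} with $m\leq\ell$ span the annihilator $\cE_\ell$ of $\bar\cH$, and $X$ is real. This gives (1). In (2), the functions $\theta(X)$ have zero Taylor series at $x$, and by the same argument so does $X$. Thus the flow of $X$ has the Taylor series of the identity at $x$. By Kim and Zaitsev \cite[Corollary 1.4]{KZ05}, a CR diffeomorphism of a connected open piece of a smooth, finitely nondegenerate, bracket generating CR manifold is determined by a finite jet at any point. So the flow is trivial.
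\end{proof}

The next lemma is a dual form of a criterion from \cite{Fe07}. Orthogonal complements refer to the Killing form $\langle\,,\rangle$.

\begin{lem}\label{order}
Let $(\fg,\fq)$ be a CR algebra with $\fg$ semisimple. Put $\fe_0=(\fq+\bar\fq)^\perp$ and $\fe_{j+1}=\fe_j+[\fq,\fe_j]$. Then the order is the least $j$ with $\fe_j=\fq^\perp$.
\end{lem}
\begin{proof}
View covectors at the base point $x$ as linear forms on $\fg_\C$. Let $\eta$ be a section of $\cE_j$ and $Y\in\bar\fq$, and let $W$ be a section of $\bar\cH$ with $W(x)=Y(x)$. For $X\in\fg_\C$ we have, at $x$,
$$(\cL_W\eta)(X)=Y(\eta(X))=(\cL_Y\eta)(X)+\eta([Y,X]),$$
and $\cL_Y\eta$ is a section of $\cE_j$. By induction, the fibre of $\cE_j$ at $x$ is $\bar\fe_j$.
\end{proof}

We will also use the following observation. Suppose that $\fg$ is graded semisimple and
\begin{equation}\label{over}
\fq+\bar\fq=\fg^{-1}_\C,\qquad\fq\cap\bar\fq\subset\fp_\C .
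\end{equation}
Then $T^{-1}M$ is the preimage of the standard distribution on $G/P$. Since $\fg_{-1}$ contains no central element of $\fg_-$, the leaf space is $G/P$ and the reduced symbol is $\fg_-$.

\subsection{The osculating geometry}

Write a neighborhood of $x$ as $N\times F$, where $F$ is the leaf through $x$ and $x$ lies over $o\in N$. Each $y\in M$ induces a complex structure $I_y$ on the fibre of $T^{-1}N$ under $y$. This defines a map $\Phi:M\to\End(T^{-1}N)$.

For $y\in F$, let $L_y\subset V$ be the $i$--eigenspace of $I_y$. The derivative of $L_y$ along $W\in\C\cK$ is the map $L_y\to V/L_y$ induced by the bracket with $W$. It vanishes for $W\in\cK_1$ by integrability. For $W\in\bar\cK_1$, it vanishes exactly if $W\in\bar\cK_2$. So $\Phi$ has constant rank, and it is an immersion exactly if the order is at most $2$. After shrinking $F$, the sets
$$Z=\{I_y\},\qquad Z^-=\{L_y\},\qquad Z^+=\{\bar L_y\}\qquad(y\in F)$$
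are submanifolds, and $Z^\pm$ are complex submanifolds of the Grassmannian of $V$. Their tangent spaces at $x$ are $\fk$, $\fk^-$ and $\fk^+$.

Let $N_0=\exp\fg_-$, with identity $e$ and dilations $\delta_t$. We need two standard facts.
\begin{itemize}
\item One can identify $(N,o)$ locally with $(N_0,e)$ so that, for a frame $\xi_a$ of $T^{-1}N$, the fields $t\delta_t^*\xi_a$ converge as $t\to0$ to a left--invariant frame of the distribution $\fg_{-1}$. The convergence is locally uniform with all derivatives \cite{Be96}.
\item The polynomial vector fields on $N_0$ preserving this distribution, graded by $\delta_t^*Y=t^jY$, form the Tanaka prolongation $\hat\fg=\bigoplus\hat\fg_j$ of $\fg_-$ \cite{Ta70,Ya93}. Its negative part is $\fg_-$, realized by right--invariant fields. The component $\hat\fg_0$ consists of the grading preserving derivations of $\fg_-$ and contains the Euler field $E$. No nonzero element of nonnegative degree commutes with $\fg_{-1}$.
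\end{itemize}

Let $\delta_t$ act on $N\times F$ through the first factor. In the rescaled frames, the rescaled maps $\Phi$ converge to $\Phi_0(m,y)=(m,I_y)$, whose image is $N_0\times Z$.

Suppose that the order is at most $2$. The bundle $\cH$ has a frame consisting of sections of $\cK_1$ and of fields $\sum u_a\xi_a+(\text{vertical})$. Hence $\delta_t^*\cH$ converges to the left--invariant structure $\cH_0=L_y\oplus\cK_1|_F$ on $M_0=N_0\times F\cong N_0\times Z$. It is integrable as a limit of integrable structures. Its Levi kernel is $TF$ and its map $\Phi$ is $\Phi_0$. So $M_0$ has order at most $2$, and its second--order Levi--Tanaka algebra at $x$ is that of $M$.

For any finite order, let $\fs\subset\hat\fg$ consist of the fields whose natural lift to $N_0\times\End(\fg_{-1})$ is tangent to $N_0\times Z'$ for some neighborhood $Z'$ of $I$ in $Z$. If the order is at most $2$, we also require the lift to preserve $\cH_0$ there. Then $\fs$ is a graded subalgebra containing $\fg_-$ and $E$. At $(e,I_y)$, the lift of $Y\in\hat\fg_j$ vanishes for $j>0$ and equals $[Y,I_y]$, up to sign, for $j=0$.

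Put $\fa=\aut(M,x)$. Let $\fa^j$ consist of those $X$ whose projection $X_N$ to $N$ has no terms of degree less than $j$ in its weighted Taylor series at $o$. The \emph{leading term} of $X\in\fa^j$ is $\lim_{t\to0}t^{-j}\delta_t^*X_N$.

\begin{prop}\label{oscul}
The leading terms embed $\gr\fa$ into $\fs$ as a graded subalgebra, and $\dim\fa=\dim\gr\fa\leq\dim\fs$. If the order is at most $2$, then moreover:
\begin{enumerate}
\item $[[Y,L_y],L_y]\subset L_y$ for all $Y\in\fs_1$ and all $y\in F$ near $x$.
\item If $M$ is locally homogeneous, then $[\fs_0,I]=\fk$ and $M_0$ is locally homogeneous near $x$.
\item If $\gr\fa=\fs$ is finite dimensional and $[\fs_0,I]=\fk$, then $M$ is locally homogeneous near $x$ and its CR algebra is isomorphic to
$$\Big(\fs,\ L\oplus\{A\in\fs_{0,\C}:[A,L]\subset L\}\oplus\bigoplus_{j>0}\fs_{j,\C}\Big).$$
\end{enumerate}
\end{prop}
\begin{proof}
The field $X_N$ preserves $T^{-1}N$, and its lift is tangent to $\Phi(M)$. If the order is at most $2$, the lift restricts to $X$ on $M\cong\Phi(M)$. These properties pass to the limit, so the leading term lies in $\fs$. The filtration is compatible with brackets, and $\bigcap\fa^j=0$ by Lemma \ref{jets}. This proves the first claim.

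(1) The elements of $\fs_\C$ whose value at $(e,I_y)$ lies in $\cH_0$ form a subalgebra. It contains $\fs_1$ and intersects $V$ in $L_y$.

(2) A nonzero leading term of negative degree does not vanish at $e$. Hence $X(x)\in\cK_x$ exactly if $X\in\fa^0$. In that case $d\Phi(X(x))=\pm[Y,I]$, where $Y\in\fs_0$ is the leading term in degree zero. If $\fa$ is transitive, these values fill $\fk$, and so $\fs$ is transitive at $x\in M_0$.

(3) The description of the values just given shows that $\fa$ and $\fs$ are both transitive at $x$. Let $\fq\subset\fa_\C$ and $\fq^0\subset\fs_\C$ be the corresponding subalgebras. The subalgebra $\fq^0$ is graded because it contains $E$. A vector tangent to $F$ lies in $\cH_0$ exactly if $L_y$ is stationary along it. So $\fq^0$ is the subalgebra displayed above.

Choose $\tilde E\in\fa^0$ with leading term $E$. It acts on $\fa^j/\fa^{j+1}$ as multiplication by $j$, so its eigenspaces give an isomorphism of Lie algebras $\fa\cong\gr\fa=\fs$. Since $[E,I]=0$, we have $\tilde E(x)=0$. Thus $\tilde E\in\fq$ and $\fq$ is graded. If $X\in\fq$ has degree $j$, then $t^{-j}\delta_t^*X$ has its value at $x$ in $\delta_t^*\cH$, so its leading term lies in $\fq^0$. Hence $\fq$ is mapped into $\fq^0$, and the two have the same codimension.
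\end{proof}

For a subspace $\ft\subset\hat\fg_{0,\C}$ and $j\geq1$, put
$$\ft^{(j)}=\{Y\in\hat\fg_{j,\C}:\ad(v_1)\cdots\ad(v_j)Y\in\ft\text{ for all }v_i\in V\}.$$
Since $\fs$ contains $\fg_-$, we have $\fs_{j,\C}\subset(\fs_{0,\C})^{(j)}$.

\section{Maximally symmetric CR geometries of order at most two}\label{two}

\subsection{Necessary conditions}

The following lemma is close in spirit to the construction of gradings from inner ideals in \cite{FGGN}.

\begin{lem}\label{inner}
Let $\fg$ be a complex graded semisimple Lie algebra, and let $V=\fg_{-1}=L\oplus L'$ with $[[\fg_1,L],L]\subset L$ and $[[\fg_1,L'],L']\subset L'$. Then some $J\in\fg_0$ acts as $1$ on $L$ and as $-1$ on $L'$.
\end{lem}
\begin{proof}
Let $B,B'\subset\fg_1$ be the annihilators of $L,L'$. For $v,w\in V$ and $b,c\in\fg_1$ put
$$T(v,b,w,c)=\langle[v,b],[w,c]\rangle=\langle[[v,b],w],c\rangle=-\langle b,[v,[w,c]]\rangle .$$
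By the hypothesis and the symmetry $(v,b)\leftrightarrow(w,c)$,
\begin{equation}\label{T}
T(v,b,w,c)=0\quad\text{if }v,w\in L\text{ and one of }b,c\text{ lies in }B,
\end{equation}
and the same holds for $L',B'$.

The stabilizer $\fq_0$ of $L$ in $\fg_0$ is the orthogonal complement of $\fu=[L,B]$ in $\fg_0$. By \eqref{T}, $\fu$ annihilates $L$, so $\fu=\fq_0^\perp$ is an ideal of $\fq_0$. For $X\in\fu$, let $S$ act by $\bar\lambda$ on the generalized eigenspace of $\ad X$ with eigenvalue $\lambda$. It is a derivation of $\fg$ and a polynomial in $\ad X$, so $S\in\fq_0$. Then $0=\langle X,S\rangle=\sum|\lambda|^2$, and $X$ is nilpotent. Hence $\fu$ lies in the nilradical of a Borel subalgebra of $\fg_0$, and $\fq_0=\fu^\perp$ contains this Borel subalgebra. The same applies to $L'$.

Two Borel subalgebras share a Cartan subalgebra. So $L,L',B,B'$ are sums of root spaces, and the Chevalley involution $\vartheta$ exchanges $L$ with $B'$ and $L'$ with $B$.

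Give weight $1$ to $L$ and $B$, and weight $-1$ to $L'$ and $B'$. If the weights of $v,b,w,c$ have nonzero sum, then three of them agree. If these three include $v$ and $w$, then $T(v,b,w,c)=0$ by \eqref{T}. Otherwise they include $b$ and $c$, and $T(v,b,w,c)=T(\vartheta b,\vartheta v,\vartheta c,\vartheta w)=0$, again by \eqref{T}. Thus $\ad[v,b]$ shifts the weights in $V$ by the sum of the weights of $v$ and $b$.

Since $\fg_0$ acts faithfully on $V$, we have $\fg_0=[V,\fg_1]$. So each root vector in $\fg_0$ is a bracket of root vectors from $V$ and $\fg_1$, and it shifts the weights by a constant. Choose simple roots compatible with the grading. Define $J$ in the Cartan subalgebra by letting $-\alpha(J)$ be the weight of $\fg_{-\alpha}$ for simple $\alpha$ of degree one, and the shift caused by $\fg_{-\alpha}$ for simple $\alpha$ of degree zero. Every root space in $V$ is obtained from one of the former by brackets with the latter. Hence $J$ acts on $V$ by the weights.
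\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (1)$\Rightarrow$(2)]
Apply Proposition \ref{oscul} to $M=G/H$. Both $M$ and $M_0$ are among the geometries in (1), so
$$\dim\fg\leq\dim\fa\leq\dim\fs\leq\dim\aut(M_0,x)\leq\dim\fg .$$
Hence $\fg=\fa\cong\fs$, with the CR algebra given in Proposition \ref{oscul}(3).

The simple ideals of $\fs$ are graded. Each has a nonzero negative part, because no nonzero element of nonnegative degree commutes with $\fg_{-1}$. Each meets $\fg_{-2}$, because $\fg_{-1}$ has no central elements. So $\fs$ is graded semisimple. By Proposition \ref{oscul}(1) and its conjugate, Lemma \ref{inner} applies with $L'=\bar L$. The element $iJ$ acts on $\fg_{-1}$ as $I$, so it is real. It annihilates $\fg_{-2,\C}=[L,\bar L]$. Thus the pair is admissible and $G/H$ is locally its standard model.
\end{proof}

\subsection{Sufficient conditions}

Let $\fg$ be graded semisimple. It is a subalgebra of $\hat\fg$. We denote by $H^1_j$ the part of homogeneity $j$ of $H^1(\fg_{-,\C},\fg_\C)$. Recall from \cite{Ya93} that $H^1_0=\hat\fg_{0,\C}/\fg_{0,\C}$. For $j\geq1$, $H^1_j$ is the quotient by $\fg_{j,\C}$ of the space of $Y\in\hat\fg_{j,\C}$ with $[Y,V]\subset\fg_{j-1,\C}$. In particular, $\fg=\hat\fg$ if $H^1_j=0$ for all $j\geq0$.

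Let $\fg^\nu$ be the simple ideals of $\fg_\C$, with depths $\mu_\nu\geq2$ and components $V^\nu$ of degree $-1$. We call $\fg^\nu$ \emph{symplectic contact} if it is of type $C_n$, $n\geq2$, with the contact grading.

By the K\"unneth formula, $H^1$ is the sum of the spaces $H^1(\fg^\nu_-,\fg^\nu)$ and of the spaces $(V^\kappa)^*\otimes\fg^\nu_{-\mu_\nu}$ with $\kappa\neq\nu$. The latter have negative homogeneity. By Kostant's theorem \cite{Ko61}, \cite[Section 3.3]{CS09}, $H^1(\fg^\nu_-,\fg^\nu)$ has one irreducible summand for each simple root $\alpha$ of degree one. If $\lambda$ is the highest root of $\fg^\nu$, this summand has
\begin{equation}\label{kostant}
\text{lowest weight }\alpha-s_\alpha\lambda\quad\text{and homogeneity }1-\mu_\nu+c,\qquad c=\langle\lambda,\alpha^\vee\rangle .
\end{equation}
Here $c\leq1$, except that $c=2$ for the first simple root of $C_n$. Hence $H^1_j=0$ for $j\geq2$, and only symplectic contact ideals contribute to $H^1_1$, cf.\ \cite{Ya93}.

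The contribution of such an ideal is $S^3(V^\nu)^*$. It is represented by the contact vector fields with cubic Hamiltonians. The map $Y\mapsto(v\mapsto\ad(v)^3Y)$, $v\in V^\nu$, recovers the cubic up to a nonzero factor. It vanishes on $\fg_{1,\C}$, because $v^2=0$ in the standard representation of $\fg^\nu$. Therefore, an element $Y\in(\fg_{0,\C})^{(1)}$ lies in $\fg_{1,\C}$ if
\begin{equation}\label{cubic}
\ad(v)^3Y=0\quad\text{for all }v\in V^\nu\text{ and all symplectic contact }\fg^\nu .
\end{equation}

Now let $(\fg,I)$ be admissible. We decompose $A\in\hat\fg_{0,\C}$ as $A^++A^0+A^-$ according to the eigenvalues $2,0,-2$ of $\ad J$.

\begin{lem}\label{normal}
If $A\in\hat\fg_{0,\C}$ commutes with $J$ and $[A,\fk^+]\subset\fk^+$, then $A\in\fg_{0,\C}$.
\end{lem}
\begin{proof}
The class of $A$ in $H^1_0$ is annihilated by $J$ and by $\fk^+$. In an irreducible $\fg_{0,\C}$--module, the vectors annihilated by $\fk^+$ form the eigenspace for the largest eigenvalue of $J$. So it suffices to show that this eigenvalue is nonzero on each summand of $H^1_0$.

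Choose a Cartan subalgebra containing $E$ and $J$. Choose positive roots compatible with the grading so that $J\leq0$ on those of degree zero. The largest eigenvalue is then attained on the lowest weight in \eqref{kostant}. Homogeneity zero means $c=\mu_\nu-1\geq1$. So $s_\alpha\lambda=\lambda-c\alpha$ has degree one, and $s_\alpha\lambda+\alpha$ is a root of degree two. As $J$ acts trivially on $\fg_{\pm2}$, we get
$$(\alpha-s_\alpha\lambda)(J)=2\alpha(J)=\pm2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (2)$\Rightarrow$(3)]
Let $(M,x)$ be as in (3), and let $\fs$ be the algebra from Section \ref{osc}. The \emph{top} of a nonzero element of $\hat\fg_{j,\C}$ is its nonzero component with the largest eigenvalue of $\ad J$. Let $\fs'_j$ be the span of the tops of the elements of $\fs_{j,\C}$. Then $\dim_\C\fs'_j=\dim\fs_j$, and $\fs'=\bigoplus\fs'_j$ is a graded subalgebra containing $\fg_{-,\C}$. We claim that $\fs'\subset\fg_\C$.

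\emph{Degree zero.} Each $A\in\fs_{0,\C}$ induces a holomorphic vector field on the Grassmannian of $V$ that is tangent to $Z^+$ and $Z^-$. Its values at $\bar L$ and $L$ are $A^+$ and $A^-$. Hence
\begin{equation}\label{pm}
A^+\in\fk^+,\qquad A^-\in\fk^- .
\end{equation}
If $A^+=0$, the field vanishes at $\bar L$. Its linearization $\ad A^0$ then preserves the tangent space $\fk^+$ of $Z^+$, so $A^0\in\fg_{0,\C}$ by Lemma \ref{normal}. In every case the top of $A$ lies in $\fg_{0,\C}$.

\emph{Degree one.} The centralizer of $L_y$ in $V$ is $L_y$, since an element of $\bar L_y$ commuting with $L_y$ is central in $\fg_{-,\C}$. The projections of $L_y$ to the $V^\nu$ commute with $L_y$. Thus $L_y=\bigoplus L_y^\nu$ with $L_y^\nu=L_y\cap V^\nu$.

Let $\fg^\nu$ be symplectic contact. Then $L^\nu_y$ is Lagrangian and $\fg_0^\nu=\mathfrak{csp}(V^\nu)$. So $\fk^-$ contains the whole tangent space of the Lagrangian Grassmannian at $L^\nu_x$. The map $y\mapsto L_y^\nu$ is therefore a submersion at $x$, and the union of the $L_y^\nu$ contains an open subset of $V^\nu$. For $Y\in\fs_{1,\C}$ and $v\in L_y^\nu$, Proposition \ref{oscul}(1) gives $\ad(v)^3Y\in[L_y,L_y]=0$. So $Y$ satisfies \eqref{cubic}. This linear condition is invariant under $\exp(t\ad J)$, so it holds on $\fs'_1$. Since $\fs_1'\subset(\fg_{0,\C})^{(1)}$, we obtain $\fs'_1\subset\fg_{1,\C}$.

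\emph{Higher degrees.} These follow by induction from $H^1_j=0$ for $j\geq2$. The claim is proved, and Proposition \ref{oscul} gives $\dim\aut(M,x)\leq\dim\fs\leq\dim\fg$.

Suppose that equality holds. Then $\gr\fa=\fs$ and $\fs'=\fg_\C$. An element of $\hat\fg_{0,\C}$ whose top has eigenvalue $-2$ equals its top. Hence $\fk^-\subset\fs_{0,\C}$, and $\fk^+\subset\fs_{0,\C}$ by conjugation. By \eqref{pm}, $\fs_{0,\C}$ is then invariant under $\ad J$, so it equals $\fs'_0=\fg_{0,\C}$. In particular $J\in\fs_\C$, whence $\fs_\C=\fs'=\fg_\C$ and $\fs=\fg$. By Proposition \ref{oscul}(3), $M$ is equivalent to the standard model near $x$.
\end{proof}

The implication (3)$\Rightarrow$(1) is trivial, so Theorem \ref{main} is proved.

\subsection{Classification and the equivalence problem}\label{class}

\begin{cor}
The maximally symmetric models of order at most $2$ with semisimple group are locally the products of standard models of admissible pairs $(\fg,I)$ with $\fg$ simple. Such a pair is of one of two kinds:
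\begin{enumerate}
\item $\fg$ is a real form of a complex simple Lie algebra;
\item $\fg$ is a complex simple graded Lie algebra regarded as real, and $-iI$ is any element of $\fg_0$ that acts as an involution on $\fg_{-1}$ and as zero on $\fg_{-2}$.
\end{enumerate}
The order is $2$ exactly if $I$ is not central in $\fg_0$.
\end{cor}
\begin{proof}
The grading, $I$ and $\fq$ all split along the simple ideals. If $\fg$ is complex, then $E$ and $I$ act complex linearly, and (2) restates admissibility. Finally, $\fk=[\fg_0,I]$.
\end{proof}

The tables in \cite{MN98} cover order $1$. The tables in \cite{Gr21} list only algebras of the first kind. Each complex bigrading considered there also gives a model of the second kind. For example, $\mathfrak{sp}(4,\C)$ with the contact grading gives a ten--dimensional 2--nondegenerate model of codimension two with a $20$--dimensional symmetry algebra.

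The next result extends the Cartan connections of \cite{Gr20} to semisimple models.

\begin{prop}
Let $(\fg,I)$ be admissible without symplectic contact ideals, and let $G=\operatorname{Aut}(\fg)$. Every CR geometry of order at most $2$ with second--order Levi--Tanaka algebra $(\fg_-,I,\fk)$ at all points carries a canonical Cartan connection of type $(G,H)$. The local CR equivalences are the maps induced by isomorphisms of these Cartan geometries that preserve $\cH$.
\end{prop}
\begin{proof}
The isomorphisms of $(\fg_-,I,\fk)$ with the algebras at the points of $M$ form a principal bundle. By Lemma \ref{normal}, the Lie algebra of its structure group is the centralizer of $I$ in $\fg_0$. So this group normalizes $\fg_0$ and acts on the prolongation $\fg$ of $\fg_-\oplus\fg_0$. Hence it is $G_{0,I}$.

Restrict a local section $\gamma$ to a leaf and put $\varpi=\gamma^{-1}d\gamma$. The components $\varpi^\pm$ are the derivatives of $\bar L_y$ and $L_y$, so they take values in $\fk^\pm$. Moreover, $\varpi^+$ vanishes on $\bar\cK_1$ and maps $\cK_1$ onto $\fk^+$. For $U\in\bar\cK_1$ and $W\in\cK_1$, the Maurer--Cartan equation gives
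$$[\varpi^0(U),\varpi^+(W)]=-d\varpi^+(U,W)\in\fk^+ .$$
So $\varpi^0(U)\in\fg_{0,\C}$ by Lemma \ref{normal}. As $\varpi$ is real, it takes values in $\fg_0$.

Thus the frames along a leaf lie in one $G_0$--orbit, and they reduce the graded frame bundle of $N$ to $G_0$. Since $H^1_j=0$ for $j>0$, such reductions are equivalent to regular normal Cartan geometries $\mathcal G\to N$ of type $(G,P)$ by \cite[Theorem 3.1.14]{CS09}. The frames define a local diffeomorphism $M\to\mathcal G/H$, along which we pull back the Cartan geometry. All steps are natural, so the local constructions glue and CR equivalences lift.
\end{proof}

\section{Maximally symmetric CR geometries of higher order}\label{high}

\subsection{Models from projective submanifolds}

Let $C\subset\C P^n$ be a nonlinear locally homogeneous germ of dimension $d$, so $1\leq d<n$. Choose coordinates so that its base point is the line through the first basis vector $e_0$, and its affine tangent space $T$ there is spanned by the first $d+1$ basis vectors. Let $\fc\subset\mathfrak{gl}(n+1,\C)$ consist of all matrices whose projective vector field is tangent to $C$. It contains the identity, and $\fc e_0=T$.

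Let $\fg=\mathfrak{su}(n,n+1)$ be defined by the antidiagonal Hermitian form. Divide the matrices into $5\times5$ blocks of sizes $(n-d,d,1,d,n-d)$, and give the block $(i,j)$ degree $j-i$. This is a grading of $\fg$ of depth $4$. The conjugation of $\fg_\C$ maps the block $(i,j)$ to the block $(6-j,6-i)$.

Let $\fr\subset\fg_\C$ be the parabolic subalgebra in which the blocks $(i,j)$ with $i\geq3$, $j\leq2$ vanish. Its nilradical $\fu$ consists of the blocks with $i\leq2$, $j\geq3$. Let $\pi:\fr\to\mathfrak{gl}(n+1,\C)$ be the projection to the blocks with $i,j\geq3$, and put
$$\fq=\pi^{-1}(\fc),\qquad H_C=\{g\in P:\operatorname{Ad}(g)\fq=\fq\}.$$

\begin{lem}\label{MC}
The subalgebra $\fq$ satisfies \eqref{over}, and $H_C$ has Lie algebra $\fg\cap\fq$.
\end{lem}
\begin{proof}
We may add the identity matrix to $\fq$ and ignore traces. Since $\fc e_0=T$, the block $(5,3)$ vanishes on $\fq$ and the block $(4,3)$ takes all values. So $\fq\subset\fg^{-1}_\C$. Further, $\fq$ contains the first two block rows and $\bar\fq$ contains the last two block columns. The remaining blocks of $\fg^{-1}_\C$ are $(3,3)$, $(4,3)$ and $(3,2)$. They are supplied by the identity, by $\fq$ and by $\bar\fq$, respectively.

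On $\fq\cap\bar\fq$, the blocks $(3,2)$ and $(4,3)$ vanish. An element of $\fc$ that fixes the base point preserves $T$, so the block $(5,4)$ vanishes too. By conjugation, so does the block $(2,1)$. This proves \eqref{over}.

If $X\in\fp$ normalizes $\fq$, then $\pi(X)$ normalizes $\fc$ and fixes the base point. Its flow therefore preserves the local orbit $C$. So $\pi(X)\in\fc$ and $X\in\fq$.
\end{proof}

Let $M_C=SU(n,n+1)/H_C$, with the CR structure given by $\fq$.

\begin{proof}[Proof of Theorem \ref{wild}]
We compute the order by Lemma \ref{order}. We have $\fq^\perp=\fu\oplus\fc^\perp$ and $\fe_0=\fg^2_\C$. The space $\fe_0$ consists of the block $\fb_0=(3,5)$ and all blocks of $\fu$ except $(2,3)$. The block $(2,3)$ is spanned by brackets of $(2,1)\subset\fq$ with $(1,3)\subset\fe_0$. As $\fu$ is an ideal of $\fr$, we get
$$\fe_j=\fu\oplus\fb_j\quad(j\geq1),\qquad\text{where }\fb_{j+1}=\fb_j+[\fc,\fb_j].$$
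The orthogonal complement of $\fb_j$ in $\mathfrak{gl}(n+1,\C)$ consists of the $X$ with
$$\big(\ad(Y_1)\cdots\ad(Y_m)X\big)e_0\in T\quad\text{for all }Y_i\in\fc,\ m\leq j .$$
Since $\fc$ is transitive on $C$, this says that the normal component of the vector field $X$ along $C$ has zero $j$--jet at the base point. So the order $\ell$ is the least $j\geq1$ such that a projective vector field whose normal component has zero $j$--jet is tangent to $C$. It is finite because $C$ is analytic.

Write $C$ in affine coordinates as $w=f(z)$ with $f=O(|z|^2)$, and choose a component $f_k\neq0$. The projective field $w_k(z\cdot\partial_z+w\cdot\partial_w)$ has normal component $f_k\,(f-z\cdot\partial_zf)$. This is nonzero and has zero $3$--jet. Hence $\ell\geq4$.

(1) By Lemma \ref{MC}, the reduced symbol of $M_C$ is $\fg_-$. In \eqref{kostant} we have depth $4$ and $c\leq1$, so all homogeneities are negative and $\hat\fg=\fg$. Proposition \ref{oscul} gives $\dim\aut(M,x)\leq\dim\fg$. In particular, $\fg$ is the full symmetry algebra of $M_C$.

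(2) By homogeneity, we may assume that the equivalence preserves the base points. By (1), it induces an isomorphism of the symmetry algebras. This maps $\fq$ to $\fq'$, and it maps $\fp$ to $\fp'$ because $\fp$ consists of the fields with value in the Levi kernel. The block sizes are symmetric, so $n$ and $d$ agree. We obtain an automorphism of $\fg_\C$ preserving $\fp_\C$.

An outer automorphism preserving $\fp_\C$ exchanges the components $(3,2)$ and $(4,3)$ of $\fg^{-1}_\C/\fp_\C$. Both $\fq$ and $\fq'$ project trivially to the first and nontrivially to the second. So our automorphism is the conjugation by a block upper triangular matrix. The lower right corner of this matrix fixes the base point and conjugates $\fc$ to $\fc'$. It therefore maps $C$ to $C'$.

(3) Let $\gamma(t)=(1,t,\dots,t^n)$. The affine tangent space at $\gamma(t)$ is cut out by the linear forms
$$\lambda_i(t)=x_{i+2}-2tx_{i+1}+t^2x_i,\qquad0\leq i\leq n-2 .$$
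The normal component of $X$ is given by the polynomials $\lambda_i(t)(X\gamma(t))$. They have degree at most $n+2$, so $\ell\leq n+2$. For $X(x_0,\dots,x_n)=(x_n,0,\dots,0)$ they are $t^{n+2},0,\dots,0$. So $\ell=n+2$.
\end{proof}

Taking $n=\ell-2$ proves Theorem \ref{higher} for $\ell\geq4$.

\subsection{A maximally symmetric 3--nondegenerate hypersurface}

Let $\fg=\fg_2(2)$ with the contact grading, so that $\fg_0=\mathfrak{gl}(2,\mathbb R)$ and $\fg_{-1}=S^3\mathbb R^2$. With respect to the Cartan subalgebra $\mathbb RE\oplus\mathfrak{so}(2)$, the roots are
$$(\pm2,0),\quad(\pm1,\pm1),\quad(\pm1,\pm3),\quad(0,\pm2).$$
The first entry is the degree, and the conjugation is $(a,m)\mapsto(a,-m)$. Let $\fq$ be the parabolic subalgebra given by $a+m\geq0$. It satisfies \eqref{over}. The corresponding orbit $G/H$ is a real hypersurface in a five--dimensional complex flag manifold, cf.\ \cite{MMM}.

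In Lemma \ref{order}, $\fe_0$ is the root space $(2,0)$. The spaces $\fe_1$, $\fe_2$ and $\fe_3$ successively add
$$(1,3)\text{ and }(1,1),\qquad(0,2),\qquad(-1,3).$$
So $\fe_2\neq\fe_3=\fq^\perp$, and the order is $3$.

The space $L$ is the sum of the root spaces $(-1,3)$ and $(-1,1)$. The space $\fk^-$ is spanned by the map $L\to V/L$ induced by the root $(0,-2)$. This map has rank one. Its kernel is the root space $(-1,3)$, which has nonzero bracket with its conjugate. The following proposition therefore completes the proof of Theorem \ref{higher}.

\begin{prop}
Let $M$ have order at most $3$ and the five--dimensional Heisenberg algebra as reduced symbol. Suppose that, at every point, $\fk^-$ is spanned by a map of rank one with kernel $\C v$, where $[v,\bar v]\neq0$. Then $\dim\aut(M,x)\leq14$.
\end{prop}
\begin{proof}
Write the bracket on $V$ as a symplectic form $\omega$, so that $\hat\fg_{0,\C}=\mathfrak{csp}(V)$. The set $Z^-$ is a holomorphic curve $L(\tau)$ of Lagrangian planes. Let $v(\tau)\in L(\tau)$ be holomorphic and span the kernel of its tangent map. Then $v'(\tau)\in L(\tau)$. The algebra $\fs_{0,\C}$ is tangent to $Z^-$ near $L$, so its local flows permute the lines $\C v(\tau)$. We distinguish two cases.

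\emph{The line $\C v(\tau)$ is not constant.} Choose a point close to the base point where $v$ and $v'$ are independent, and take it as $\tau=0$. Near it, $L(\tau)$ is spanned by $v,v'$, and $v''\notin L(\tau)$. Differentiating $\omega(v,v')=0$ gives
$$\omega(v,v'')=0,\qquad\omega(v,v''')=-\omega(v',v'')\neq0 .$$
So $v,v',v'',v'''$ is a basis, and the flag it defines at $\tau=0$ is its own $\omega$--orthogonal. Choose a basis $f_0,\dots,f_3$ adapted to this flag with $\omega(f_a,f_b)=0$ unless $a+b=3$.

The maps $g_t:f_a\mapsto t^{-a}f_a$ are conformally symplectic. As $t\to0$, the curves $g_tv(t\tau)$ converge to $\sum c_a\tau^af_a$ with all $c_a\neq0$. This is a Legendrian twisted cubic, and its stabilizer in $\mathfrak{csp}(V)$ is conjugate to $\fg_{0,\C}$. The subspaces $\operatorname{Ad}(g_t)\fs_{0,\C}$ converge to a subspace of this stabilizer.

The dimension of $\ft^{(j)}$ is invariant under conjugation of $\ft$ and upper semicontinuous in $\ft$. By \eqref{kostant}, $H^1_j=0$ for $j>0$, so $(\fg_{0,\C})^{(j)}=\fg_{j,\C}$. Hence $\dim\fs_j\leq\dim\fg_j$ for all $j$, and $\dim\fa\leq14$.

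\emph{The line $\C v$ is constant.} Put $V_2=\C v\oplus\C\bar v$, and let $V_1$ be its $\omega$--orthogonal complement. Then $\fs_{0,\C}$ lies in the stabilizer $\ft$ of the lines $\C v$ and $\C\bar v$, and $\dim\ft=5$.

Let $Y\in\ft^{(1)}$. For $a,b\in V_i$, the Jacobi identity gives $[[a,b],Y]\in V_i$. As $\omega$ is nonzero on both $V_i$, we get $[\fg_{-2},Y]\subset V_1\cap V_2=0$. Since $\fg_{-2}$ commutes with $V$, it follows by induction that $[\fg_{-2},\ft^{(j)}]=0$ for all $j\geq1$. Thus $Y\in\ft^{(j)}$ is determined by the symmetric form
$$c_Y(w_1,\dots,w_{j+2})=\ad(w_1)\cdots\ad(w_{j+2})Y\in\fg_{-2,\C}\cong\C .$$
By the definition of $\ft$, this form vanishes if two of its arguments are $(v,v)$ or $(\bar v,\bar v)$, or lie in $V_1\times V_2$. There are at least three arguments, so $c_Y\in S^{j+2}V_1^*$. In particular, $\dim\fs_1\leq4$.

Now let $X\in\fa^j$ with $j\geq2$ have leading term $Y$, and let $\theta$ be a contact form on $N$. The function $\theta(X)$ has weighted order at least $j+2$ at $o$. So the derivatives \eqref{der} with $m<j+2$ vanish at all $y\in F$ near $x$. For $m=j+2$ and $W_i=W$, the value at $y$ is a nonzero constant multiple of $c_Y(w,\dots,w)$, where $w\in\bar L_y$ is the class of $W(y)$. Since $j+2>3$, Lemma \ref{jets}(1) shows that $c_Y$ vanishes on every $\bar L_y$.

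We have $\bar L_y=\C\bar v\oplus(\bar L_y\cap V_1)$, and $Z^+$ is a nonconstant holomorphic curve. So the lines $\bar L_y\cap V_1$ fill an open subset of the projective line of $V_1$. Hence $c_Y=0$ and $Y=0$. Altogether $\dim\fa=\dim\gr\fa\leq5+5+4=14$.
\end{proof}

\begin{rem}
The argument for \cite[Theorem 3.3]{Gr21} assumes that the bigrading found in order two persists in higher order. In Lemma \ref{inner}, the bigrading comes from the inclusion $[[\fg_1,L],L]\subset L$. This holds in order two because $\fg_1$ then lies in the isotropy algebra. In the $G_2$ model, $\fg_1$ moves the base point along $\cK_2\oplus\bar\cK_2$, and no element of $\fg_0$ induces $I$. The models $M_C$ do not conflict with the bound of \cite{MMN}, because their subalgebras $\fq$ are not parabolic.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Be96} A. Bella\"iche, The tangent space in sub-Riemannian geometry, in: Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996, 1--78.
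\bibitem{CS09} A. \v Cap, J. Slov\'ak, Parabolic Geometries I, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.
\bibitem{CM74} S. S. Chern, J. K. Moser, Real hypersurfaces in complex manifolds, Acta Math. 133 (1974), 219--271.
\bibitem{Fe07} G. Fels, Locally homogeneous finitely nondegenerate CR-manifolds, Math. Res. Lett. 14 (2007); arXiv:math/0606032.
\bibitem{FGGN} A. Fern\'andez L\'opez, E. Garc\'ia, M. G\'omez Lozano, E. Neher, A construction of gradings of Lie algebras, Int. Math. Res. Not. (2007).
\bibitem{Fr77} M. Freeman, Local biholomorphic straightening of real submanifolds, Ann. of Math. 106 (1977), 319--352.
\bibitem{Gr21} J. Gregorovi\v c, On equivalence problem for 2--nondegenerate CR geometries with simple models, Adv. Math. 384 (2021); arXiv:1906.00848, whose numbering we use.
\bibitem{Gr20} J. Gregorovi\v c, Fundamental invariants of 2--nondegenerate CR geometries with simple models, arXiv:2007.03971.
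\bibitem{GKS} J. Gregorovi\v c, M. Kol\'a\v r, D. Sykes, Models of 2-nondegenerate CR hypersurfaces in $\C^N$, arXiv:2404.06525.
\bibitem{IZ13} A. Isaev, D. Zaitsev, Reduction of five-dimensional uniformly Levi degenerate CR structures to absolute parallelisms, J. Geom. Anal. 23 (2013), 1571--1605.
\bibitem{KZ05} S.-Y. Kim, D. Zaitsev, Equivalence and embedding problems for CR-structures of any codimension, Topology 44 (2005), 557--584; arXiv:math/0108093, whose numbering we use.
\bibitem{Ko61} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, Ann. of Math. 74 (1961), 329--387.
\bibitem{Kr11} B. Kruglikov, Finite-dimensionality in Tanaka theory, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 75--90.
\bibitem{KS} B. Kruglikov, A. Santi, On 3-nondegenerate CR manifolds in dimension 7, (I) and (II), arXiv:2302.04513 and arXiv:2308.02841.
\bibitem{MMM} D. Mancini, S. Marini, C. Medori, CR orbits on the complex flag manifolds of $G_2$, arXiv:2610.10290.
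\bibitem{MM} S. Marini, C. Medori, On homogeneous CR manifolds of arbitrary order of Levi nondegeneracy, arXiv:2506.00897.
\bibitem{MMN} S. Marini, C. Medori, M. Nacinovich, Higher order Levi forms on homogeneous CR manifolds, arXiv:2006.16576.
\bibitem{MN98} C. Medori, M. Nacinovich, Classification of semisimple Levi--Tanaka algebras, Ann. Mat. Pura Appl. 174 (1998), 285--349.
\bibitem{PZ21} C. Porter, I. Zelenko, Absolute parallelism for 2-nondegenerate CR structures via bigraded Tanaka prolongation, J. Reine Angew. Math. 777 (2021).
\bibitem{SZ23} D. Sykes, I. Zelenko, On geometry of 2-nondegenerate CR structures of hypersurface type and flag structures on leaf spaces of Levi foliations, Adv. Math. 413 (2023).
\bibitem{Ta70} N. Tanaka, On differential systems, graded Lie algebras and pseudo-groups, J. Math. Kyoto Univ. 10 (1970), 1--82.
\bibitem{Ya93} K. Yamaguchi, Differential systems associated with simple graded Lie algebras, Adv. Stud. Pure Math. 22 (1993), 413--494.
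\end{thebibliography}
\end{document}
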